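\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pe}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Htwo}{\mathcal H^2}
\newcommand{\enf}{\mathcal F_\alpha}
\newcommand{\nl}{\mathcal N_\alpha}
\newcommand{\ene}{\mathcal E_{\alpha,\beta}}
\DeclareMathOperator{\dive}{div}

\title[Short proofs for the Yukawa liquid drop model]{Short proofs of existence and sharp stability in the liquid drop model with a Yukawa potential}
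\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the perimeter plus a repulsive Yukawa interaction with screening rate $\alpha$, among subsets of $\R^3$ of given volume. We give short proofs of the following results of Bronsard, DeMason and Topaloglu: (i) for $\alpha>(2\pi)^{1/3}$, and in fact also at the endpoint, every volume admits a minimizer; (ii) volumes below an explicit constant admit a minimizer for all $\alpha$; (iii) balls are the only minimizers in a range of small volumes independent of $\alpha$; and (iv) the ball is stable exactly up to an explicit volume, below which it is an $L^1$-local minimizer. The threshold in (iv) comes from a pointwise inequality for Legendre polynomials. Local minimality comes from a blow-up argument that applies directly to sets of finite perimeter, and (iii) is a corollary. No Bessel functions, selection principle or regularity theory for almost minimizers are used.
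\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the functional
\[
\enf(E)\coloneqq\Pe(E)+\nl(E),\qquad
\nl(E)\coloneqq\int_E\int_E Y_\alpha(x-y)\dd x\dd y,\qquad
Y_\alpha(z)\coloneqq\frac{e^{-\alpha|z|}}{|z|},
\]
where $\alpha\ge0$ and $\Pe(E)$ is the perimeter of $E\subset\R^3$, and the problem
\begin{equation}\label{eq:min}
e_\alpha(m)\coloneqq\inf\big\{\enf(E):|E|=m\big\},\qquad m>0 .
\end{equation}
The energy describes a uniformly charged drop in a medium that screens charge at distances larger than $1/\alpha$.

The case $\alpha=0$ is Gamow's liquid drop model, whose minimizers were recently classified by Chodosh and Gianocca \cite{CG}. With screening, minimizers need not be balls \cite{BMP}, and they exist for large volumes if $\alpha$ is large enough \cite{Peg}. Bronsard, DeMason and Topaloglu \cite{BDT} proved five theorems on \eqref{eq:min}, centred on a sharp stability threshold for the ball. Our purpose is to prove all five more simply. No result of \cite{BDT} or \cite{CG} enters the proofs. We write $B[m]$ for the ball of volume $m$ centred at the origin.

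The first two theorems concern existence. In \cite{BDT} the first is stated for $\alpha>(2\pi)^{1/3}$.

\begin{theorem}\label{thm:everym}
If $\alpha\ge(2\pi)^{1/3}$, then $e_\alpha(m)$ is attained for every $m>0$, and $e_\alpha(m)/m$ is strictly decreasing in $m$.
\end{theorem}

\begin{theorem}\label{thm:everyalpha}
If $\alpha\ge0$ and $0<m<\overline m\coloneqq\dfrac{5(2^{1/3}-1)}{2(1-2^{-2/3})}$, then $e_\alpha(m)$ is attained.
\end{theorem}

The third identifies the minimizers of small volume.

\begin{theorem}\label{thm:global}
There is $m_0>0$ such that, for all $\alpha\ge0$ and $0<m<m_0$, the minimizers of \eqref{eq:min} are exactly the translates of $B[m]$.
\end{theorem}

To state the stability threshold, we introduce
\begin{equation}\label{eq:Theta}
\Theta_\alpha(R)\coloneqq\frac\pi4\int_0^{2R}(1+\alpha r)e^{-\alpha r}\,r^2\Big(1-\frac{r^2}{4R^2}\Big)\dd r,
\qquad
m_*(\alpha)\coloneqq\sup\big\{|B_R|:\Theta_\alpha(R)\le1\big\}.
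\end{equation}
The integral is evaluated in \eqref{eq:scaleTheta} and \eqref{eq:closed}, and the threshold is the same as in \cite{BDT}.

\begin{theorem}\label{thm:stable}
Let $\alpha\ge0$ and $m>0$. Then $B[m]$ is a volume-constrained stable critical point of $\enf$ precisely when $m\le m_*(\alpha)$. We have $m_*(\alpha)=+\infty$ if $\alpha\ge(2\pi)^{1/3}$, and $5=m_*(0)\le m_*(\alpha)<\infty$ otherwise.
\end{theorem}

The same threshold governs local minimality.

\begin{theorem}\label{thm:local}
Let $\alpha\ge0$. If $0<m<m_*(\alpha)$, there is $\e_*>0$ such that $\enf(E)\ge\enf(B[m])$ whenever $|E|=m$ and $|E\triangle B[m]|\le\e_*m$, with equality only for translates of $B[m]$. If $m>m_*(\alpha)$, then $B[m]$ is an $L^1$-limit of sets of volume $m$ with strictly smaller energy.
\end{theorem}

\begin{remark}[Comparison with the original proofs]
The main step in Theorem~\ref{thm:stable} is to show that the spherical harmonics of degree two are the first to become unstable. In \cite{BDT} this is done through products of Bessel functions and an auxiliary variational problem. Here it follows from one integration by parts and the bound $L_l''\le L_l''(1)$ for Legendre polynomials. The threshold then appears in the form \eqref{eq:Theta}, whose monotonicity is evident.

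For Theorem~\ref{thm:local}, the scheme of \cite{AFM,BC,FFMMM} followed in \cite{BDT} requires a uniform estimate for nearly spherical sets, a truncation, a penalized problem and the regularity theory for almost minimizers of the perimeter. We replace all four by Proposition~\ref{prop:blowup}. Theorem~\ref{thm:global} then needs no separate analysis.

For Theorem~\ref{thm:everym}, a translation estimate replaces the boundary representation of the energy used in \cite{BDT}. For Theorem~\ref{thm:everyalpha} we keep the argument of Frank and Nam \cite{FN}, as \cite{BDT} does, and only make it self-contained.
\end{remark}

\begin{remark}[Relation to earlier work]
For $\alpha=0$, Theorems~\ref{thm:stable} and~\ref{thm:local} are due to \cite{BC,FFMMM}. The Funk--Hecke formula is applied to the second variation in \cite{BC,Peg}. Lemma~\ref{lem:split} is a version of the compactness argument of Frank and Lieb \cite{FL}. The covariogram estimate in Lemma~\ref{lem:dilation} is classical; see \cite{Gal}. Existence is also the subject of the recent preprint \cite{CDR}. Its text was not available to us, and we claim no priority for Lemma~\ref{lem:dilation} or for the endpoint in Theorem~\ref{thm:everym}.

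The first step of Proposition~\ref{prop:blowup} measures the distance to the ball by the defect in a calibration. This idea comes from \cite{FJ,FHLS}, and above all from Hensel and Laux \cite{HL}, who use it to prove the quantitative isoperimetric inequality without regularity theory. To reach the sharp threshold we need a lower bound with the exact second-order constant, which we obtain by a blow-up in the spirit of De Giorgi's harmonic approximation. The use of positive definiteness, and the centring of a set by maximizing a potential, go back to \cite{Jul,FJ}.
\end{remark}

\section{Notation and Preliminaries}

Sets have finite volume and perimeter and are identified up to null sets. We write $\partial^*E$ for the reduced boundary, $\nu$ for its outer normal, $B=B_1$ and $\Sp=\partial B$. Surface integrals are taken with respect to $\Htwo$. We use the isoperimetric inequality with its equality case, the Gauss--Green formula, and the Sobolev and compactness theorems in $BV$; see \cite{AFP,Mag}. Radial functions are identified with functions of $r=|x|$.

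For $\beta>0$ let $\ene\coloneqq\Pe+\beta\nl$. A change of variables gives
\begin{equation}\label{eq:scale}
\nl(RE)=R^5\calN_{\alpha R}(E),\qquad \enf(RE)=R^2\calE_{\alpha R,R^3}(E),
\end{equation}
so that statements on balls reduce to statements on $B$.

For a finite signed measure $\mu$ with $\iint Y_\alpha(x-y)\dd|\mu|\dd|\mu|<\infty$ we have
\begin{equation}\label{eq:fourier}
I(\mu)\coloneqq\iint Y_\alpha(x-y)\dd\mu(x)\dd\mu(y)=\frac1{2\pi^2}\int_{\R^3}\frac{|\widehat\mu(k)|^2}{\alpha^2+|k|^2}\dd k\ge0,
\end{equation}
where $\widehat\mu(k)=\int e^{-ik\cdot x}\dd\mu$. This standard formula follows from the corresponding one for Gaussian kernels by Fubini's theorem, since $Y_\alpha(z)=\frac2{\sqrt\pi}\int_0^\infty e^{-\tau^2|z|^2-\alpha^2/(4\tau^2)}\dd\tau$. It applies to $\mu=h\dd x$ with $h\in L^1\cap L^\infty$, and to $\mu=u\,\Htwo|_\Sp$ with $u\in L^2(\Sp)$. In these cases we write $I(h)$ and $I(u)$.

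Let $L_l$ be the Legendre polynomials, with $L_l(1)=1$, and let $\lambda_l=l(l+1)$. By the Funk--Hecke formula \cite{Mul}, the integral operator on $\Sp$ with kernel $Y_\alpha(\omega-\omega')$ acts on spherical harmonics of degree $l$ as multiplication by
\begin{equation}\label{eq:FH}
\kappa_l\coloneqq2\pi\int_{-1}^1K(t)L_l(t)\dd t,\qquad K(t)\coloneqq Y_\alpha\big(\sqrt{2-2t}\,\big).
\end{equation}

The potential $v\coloneqq Y_\alpha*\chi_B$ is positive, radial and $C^1$, has bounded gradient, and vanishes at infinity. By the divergence theorem,
\[
v'(r)=-\int_\Sp Y_\alpha(r\omega-\omega')\,\omega\cdot\omega'\dd\omega'\qquad(\omega\in\Sp).
\]
Pairing $\omega'$ with $-\omega'$ shows that $v'(r)<0$ for $r>0$, and $v'(1)=-\kappa_1$. Put $V\coloneqq v-v(1)$. If $|E|=|B|$ and $h=\chi_E-\chi_B$, then $\int h=0$, and expanding the square gives
\begin{equation}\label{eq:expand}
\ene(E)-\ene(B)=\Pe(E)-\Pe(B)+2\beta\int_{\R^3}Vh+\beta I(h).
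\end{equation}

We close this section with a compactness lemma.

\begin{lemma}\label{lem:split}
Let $|E_n|=m>0$ and $\sup_n\Pe(E_n)<\infty$. After translating the sets and passing to a subsequence, there are $G_n\subset E_n$ and a set $E$ with $0<|E|\le m$ such that $E_n\setminus G_n\to E$ in $L^1$ and
\[
\Pe(E_n)\ge\Pe(E)+\Pe(G_n)-o(1),\qquad \nl(E_n)\ge\nl(E)+\nl(G_n)-o(1).
\]
\end{lemma}

\begin{proof}
Tile $\R^3$ by unit cubes $Q$. Multiply the Sobolev inequality $|E_n\cap Q|^{2/3}\le C(\Pe(E_n;Q)+|E_n\cap Q|)$ by $|E_n\cap Q|^{1/3}$ and sum, to get $m\le C\max_Q|E_n\cap Q|^{1/3}$. After translations, a subsequence therefore converges in $L^1_{\rm loc}$ to a set $E$ with $0<|E|\le m$.

Let $R_n\to\infty$ so slowly that $|(E_n\triangle E)\cap B_{2R_n}|\to0$. For almost every $r$,
\[
\Pe(E_n\cap B_r)+\Pe(E_n\setminus B_r)=\Pe(E_n)+2\Htwo(E_n\cap\partial B_r).
\]
By the coarea formula we can choose such an $r=r_n\in(R_n,2R_n)$ for which the last term is at most $2m/R_n$. Take $G_n=E_n\setminus B_{r_n}$. The claims follow from the lower semicontinuity of $\Pe$, the positivity of $Y_\alpha$ and Fatou's lemma.
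\end{proof}

\section{Existence of minimizers}

This section contains the proofs of Theorems~\ref{thm:everym} and~\ref{thm:everyalpha}. The first rests on the fact that, under strong screening, enlarging any set lowers its energy per unit volume.

\begin{lemma}\label{lem:dilation}
If $\alpha\ge(2\pi)^{1/3}$, $|E|>0$ and $s>1$, then $\enf(sE)<s^3\enf(E)$.
\end{lemma}

\begin{proof}
Let $g(z)=|E\cap(E+z)|$, so that $\nl(sE)=s^3\int Y_\alpha(z)g(z/s)\dd z$. With $w=(1-1/s)z$,
\[
g(z/s)-g(z)\le|E\setminus(E+w)|=\frac12|E\triangle(E+w)|\le\frac{1-1/s}2\int_{\partial^*E}|z\cdot\nu| .
\]
The last step is the inequality $\|f(\cdot-w)-f\|_1\le\|w\cdot\nabla f\|_1$, applied to mollifications of $\chi_E$. The left-hand side is bounded in $z$, while the right-hand side is continuous, $1$-homogeneous and not identically zero. So the inequality is strict on a set of positive measure. Since $\frac12\int Y_\alpha(z)|z\cdot\nu|\dd z=2\pi/\alpha^3\le1$ for each unit vector $\nu$, we obtain
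\[
s^{-3}\nl(sE)-\nl(E)<(1-1/s)\Pe(E)=\Pe(E)-s^{-3}\Pe(sE).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everym}]
By Lemma~\ref{lem:dilation},
\begin{equation}\label{eq:ratio}
\enf(G)\ge\frac{|G|}m\,e_\alpha(m)\quad\text{if }|G|\le m,\qquad\text{with strict inequality if }0<|G|<m.
\end{equation}
Apply Lemma~\ref{lem:split} to a minimizing sequence and put $t=|E|/m\in(0,1]$. Using \eqref{eq:ratio} for $G_n$ gives $e_\alpha(m)\ge\enf(E)+(1-t)e_\alpha(m)$, that is, $\enf(E)\le te_\alpha(m)$. The strict case of \eqref{eq:ratio} forces $t=1$, so $E$ is a minimizer. Finally, if $m'<m$, taking for $G$ a minimizer of volume $m'$ gives $e_\alpha(m')/m'>e_\alpha(m)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everyalpha}]
Write $e_\alpha(m)=(1+\gamma)\Pe(B[m])$. Testing with the ball gives
\[
\gamma\le\frac{\calN_0(B[m])}{\Pe(B[m])}=\frac{2m}5 .
\]
If $|G|=tm$ with $0<t\le1$, then \eqref{eq:scale} gives $t^{5/3}e_\alpha(m)\le t^{5/3}\enf(t^{-1/3}G)\le t\Pe(G)+\nl(G)$. Add $(1-t)\Pe(G)\ge(1-t)t^{2/3}\Pe(B[m])$ to get
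\begin{equation}\label{eq:FN}
\enf(G)\ge\big(t^{2/3}+\gamma t^{5/3}\big)\Pe(B[m]).
\end{equation}
Apply Lemma~\ref{lem:split} to a minimizing sequence and put $t=|E|/m$. If $t=1$, then $E$ is a minimizer. Otherwise let $s=1-t>0$. Using \eqref{eq:FN} for $E$ and for $G_n$ yields
\[
\gamma\big(1-t^{5/3}-s^{5/3}\big)\ge t^{2/3}+s^{2/3}-1 .
\]
Let $p=t^{1/3}+s^{1/3}>1$, so that $(ts)^{1/3}=(p^3-1)/(3p)$. Then
\[
t^{2/3}+s^{2/3}-1=\frac{(p-1)^2(p+2)}{3p},\qquad
\frac{1-t^{5/3}-s^{5/3}}{t^{2/3}+s^{2/3}-1}=\frac{(p^2+p+1)^2}{3(p+2)}-1 .
\]
The last expression increases with $p$. It is therefore largest at $t=s=1/2$, where it equals $5/(2\overline m)$. Hence $\gamma\ge2\overline m/5$, which contradicts $m<\overline m$.
\end{proof}

\section{Sharp stability of the ball}

We turn to Theorem~\ref{thm:stable}. Recall that a ball $D$ is a \emph{volume-constrained stable critical point} of an energy if the following holds for every $X\in C_c^\infty(\R^3;\R^3)$ whose flow $\Phi_t$ preserves the volume of $D$ for small $|t|$: at $t=0$, the energy of $\Phi_t(D)$ has vanishing first derivative and nonnegative second derivative. Set $\beta_*(\alpha)\coloneqq1/\Theta_\alpha(1)$. By scaling, it is enough to prove the following.

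\begin{theorem}\label{thm:stablebeta}
The unit ball is a volume-constrained stable critical point of $\ene$ precisely when $\beta\le\beta_*(\alpha)$. Moreover $\beta_*(0)=15/(4\pi)$ and, for $\alpha>0$,
\begin{equation}\label{eq:closed}
\frac1{\beta_*(\alpha)}=\frac{\pi}{\alpha^5}\Big(2\alpha^2-9+\big(2\alpha^4+8\alpha^3+16\alpha^2+18\alpha+9\big)e^{-2\alpha}\Big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Rescaling $r$ in \eqref{eq:Theta} gives
\begin{equation}\label{eq:scaleTheta}
\Theta_\alpha(R)=R^3/\beta_*(\alpha R).
\end{equation}
By \eqref{eq:scale} and Theorem~\ref{thm:stablebeta}, $B_R$ is stable for $\enf$ if and only if $\Theta_\alpha(R)\le1$. Both the integrand and the interval in \eqref{eq:Theta} grow with $R$. Thus $\Theta_\alpha$ increases strictly and continuously from $0$ to
\[
\frac\pi4\int_0^\infty(1+\alpha r)e^{-\alpha r}r^2\dd r=\frac{2\pi}{\alpha^3}\qquad(+\infty\text{ if }\alpha=0).
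\]
Consequently $|B_R|$ is less than, equal to or greater than $m_*(\alpha)$ according as $\Theta_\alpha(R)$ is less than, equal to or greater than $1$. Also, $m_*(\alpha)=+\infty$ exactly when $\alpha^3\ge2\pi$. Finally, $(1+s)e^{-s}\le1$ gives $\Theta_\alpha(R)\le\Theta_0(R)=|B_R|/5$, so $m_*(\alpha)\ge m_*(0)=5$.
\end{proof}

For $u\in H^1(\Sp)$, with component $u_l$ of degree $l$, define
\begin{equation}\label{eq:Q}
\calQ(u)\coloneqq\int_\Sp\big(|\nabla u|^2-2u^2\big)+2\beta\Big(I(u)-\kappa_1\int_\Sp u^2\Big)=\sum_{l\ge0}q_l\|u_l\|_{L^2}^2 ,
\end{equation}
where $q_l=\lambda_l-2-2\beta(\kappa_1-\kappa_l)$. Note that $q_1=0$. This form is the usual second variation, as we now verify.

\begin{lemma}\label{lem:second}
Suppose that the flow of $X$ preserves the volume of $B$, and let $u(\omega)=X(\omega)\cdot\omega$. Then $\int_\Sp u=0$ and
\[
\ene(\Phi_t(B))=\ene(B)+\frac{t^2}2\calQ(u)+o(t^2).
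\]
Every $u\in C^\infty(\Sp)$ of mean zero arises in this way.
\end{lemma}

\begin{proof}
For small $|t|$ we have $\Phi_t(B)=\{r\omega:0\le r<1+w(\omega)\}$, where $w=tu+O(t^2)$ in $C^1(\Sp)$. The volume constraint reads $\int_\Sp(w+w^2+w^3/3)=0$. Hence $\int_\Sp u=0$ and
\[
\Pe(\Phi_t(B))=\int_\Sp(1+w)\sqrt{(1+w)^2+|\nabla w|^2}=\Pe(B)+\frac{t^2}2\int_\Sp\big(|\nabla u|^2-2u^2\big)+O(|t|^3).
\]
With $h=\chi_{\Phi_t(B)}-\chi_B$, polar coordinates give
\begin{align*}
2\int_{\R^3} Vh&=2\int_\Sp\int_1^{1+w}V(r)r^2\dd r\dd\omega=-\kappa_1t^2\int_\Sp u^2+o(t^2),\\
I(h)&=\int_\Sp\int_\Sp\int_1^{1+w(\omega)}\!\!\int_1^{1+w(\omega')}Y_\alpha(r\omega-r'\omega')\,r^2r'^2\dd r'\dd r\dd\omega'\dd\omega=t^2I(u)+o(t^2).
\end{align*}
The last step is dominated convergence, since $|r\omega-r'\omega'|^2\ge rr'|\omega-\omega'|^2$. Now use \eqref{eq:expand}.

Conversely, given $u$ of mean zero, take $X(r\omega)=u(\omega)\,\omega/r^2$ near $\Sp$. Then $(1+w)^3=1+3tu$, so the volume is preserved.
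\end{proof}

The next proposition identifies the first unstable mode.

\begin{proposition}\label{prop:modes}
For $l\ge2$ we have $q_l\ge(\lambda_l-2)\big(1-\beta/\beta_*(\alpha)\big)$, with equality for $l=2$.
\end{proposition}

\begin{proof}
Evaluating Legendre's equation $((1-t^2)L_l')'=-\lambda_lL_l$ and its derivative at $t=1$ gives $L_l'(1)=\lambda_l/2$ and $L_l''(1)=\frac14(\lambda_l-2)L_l'(1)$. Applying the classical identity $L_l'=(2l-1)L_{l-1}+(2l-5)L_{l-3}+\cdots$ twice shows that $L_l''$ is a nonnegative combination of Legendre polynomials. Each of these is at most $1$ on $[-1,1]$, so $L_l''\le L_l''(1)$ there. Integrating from $t$ to $1$,
\begin{equation}\label{eq:legendre}
1-\frac{L_l'(t)}{L_l'(1)}\le\frac{\lambda_l-2}4\,(1-t)\qquad(-1\le t\le1),
\end{equation}
with equality when $l=2$.

Next insert Legendre's equation into \eqref{eq:FH} and integrate by parts. There are no boundary terms, because $K(t)=O((1-t)^{-1/2})$. Thus
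\[
\kappa_l=\pi\int_{-1}^1K'(t)(1-t^2)\frac{L_l'(t)}{L_l'(1)}\dd t\qquad(l\ge1).
\]
Since $K'>0$ and $L_1'=1$, inequality \eqref{eq:legendre} gives
\[
\kappa_1-\kappa_l\le\frac{\lambda_l-2}4\,\pi\int_{-1}^1K'(t)(1-t^2)(1-t)\dd t=\frac{\lambda_l-2}2\,\Theta_\alpha(1),
\]
again with equality when $l=2$. In the last step we substituted $t=1-r^2/2$ and used $-r^2Y_\alpha'(r)=(1+\alpha r)e^{-\alpha r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stablebeta}]
Pulling the integrals back to $B$ and $\Sp$ shows that $t\mapsto\ene(\Phi_t(B))$ is smooth. By Lemma~\ref{lem:second}, $B$ is critical, and it is stable if and only if $q_l\ge0$ for all $l\ge2$. By Proposition~\ref{prop:modes} this means $\beta\le\beta_*(\alpha)$. An integration by parts gives
\[
\Theta_\alpha(1)=\frac\pi4\int_0^2\big(-Y_\alpha'(r)\big)\Big(r^4-\frac{r^6}4\Big)\dd r=\frac\pi4\int_0^2\Big(4r^2-\frac32r^4\Big)e^{-\alpha r}\dd r .
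\]
This equals $4\pi/15$ for $\alpha=0$ and the right-hand side of \eqref{eq:closed} for $\alpha>0$.
\end{proof}

\section{Rigidity of \texorpdfstring{$L^1$}{L1}-local minimizers}

We now prove Theorem~\ref{thm:local}, again through a statement on the unit ball.

\begin{theorem}\label{thm:localbeta}
If $\alpha\ge0$ and $0<\beta<\beta_*(\alpha)$, there is $\delta>0$ such that $\ene(E)>\ene(B)$ whenever $|E|=|B|$, $|E\triangle B|\le\delta$ and $E$ is not a translate of $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $m=|B_R|$ and consider $\calE_{\alpha R,R^3}$, as in \eqref{eq:scale}. If $m<m_*(\alpha)$, then $R^3<\beta_*(\alpha R)$ by \eqref{eq:scaleTheta}, and Theorem~\ref{thm:localbeta} applies. If $m>m_*(\alpha)$, then $q_2<0$ by Proposition~\ref{prop:modes}. Lemma~\ref{lem:second}, with $u$ of degree two, then provides the required sets.
\end{proof}

The main tool is the following proposition, which involves only the perimeter. It says that, to second order, arbitrary sets behave like the radial graphs $\{r<1+\e_nu(\omega)\}$. Let $d(x)\coloneqq\min\{||x|-1|,1\}$.

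\begin{proposition}\label{prop:blowup}
Let $|E_n|=|B|$ and $h_n=\chi_{E_n}-\chi_B$. Suppose that $0<\e_n\to0$ and
\begin{equation}\label{eq:hyp}
\int_{\R^3}d\,|h_n|\le C\e_n^2,\qquad\Pe(E_n)-\Pe(B)\le C\e_n^2 .
\end{equation}
Then there is $u\in H^1(\Sp)$ such that, along a subsequence,
\begin{enumerate}
\item[(a)] $\e_n^{-1}\int_{\R^3}fh_n\to\int_\Sp fu$ for every bounded continuous $f$;
\item[(b)] $\e_n^{-2}\int_{\R^3}W(|x|)h_n\to\frac12W'(1)\int_\Sp u^2$ for every bounded $W\in C^1(0,\infty)$ with $W(1)=0$;
\item[(c)] $\liminf\e_n^{-2}\big(\Pe(E_n)-\Pe(B)\big)\ge\frac12\int_\Sp\big(|\nabla u|^2-2u^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $n$ from $E$, $h$ and $\e$. Constants do not depend on $n$.

\emph{Step one: a priori bounds.} Splitting the integral at $d=\e$ gives $\int|h|\le C\e$. Consider the field $\xi(x)=2x/(1+|x|^2)$. It equals the normal on $\Sp$, and $\dive\xi=(6+2|x|^2)/(1+|x|^2)^2$ satisfies $|\dive\xi-2|\le Cd$. The Gauss--Green formula applies to $\xi$ after a cutoff at infinity. Since $\int h=0$, it gives
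\begin{equation}\label{eq:excess}
\int_{\partial^*E}\frac{|\nu-x|^2}{1+|x|^2}=\int_{\partial^*E}(1-\xi\cdot\nu)=\Pe(E)-\Pe(B)-\int_{\R^3}(\dive\xi-2)h\le C\e^2 .
\end{equation}
Fix $\delta\in(0,1)$. As $|\nu-x|\ge||x|-1|$, the part of $\partial^*E$ in $\{d\ge\delta/2\}$ has area at most $C_\delta\e^2$. The integral of $|h|$ over this region is also at most $C_\delta\e^2$. Let $\zeta$ be a smooth cutoff that vanishes on $\{d\le\delta/2\}$ and equals $1$ on $\{d\ge\delta\}$. Then $\zeta h$ has total variation at most $C_\delta\e^2$, and the Sobolev inequality gives
\[
\int_{\{d\ge\delta\}}|h|\le\int_{\R^3}|\zeta h|^{3/2}\le C_\delta\e^3 .
\]
For a bounded function $g$, we split $\int gh$ at $d=\delta$ and let first $n\to\infty$, then $\delta\to0$. This shows that, for $j=1,2$,
\begin{equation}\label{eq:negligible}
g=o(d^{\,j-1})\ \text{ as }d\to0\qquad\Longrightarrow\qquad\int_{\R^3}gh=o(\e^j).
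\end{equation}

\emph{Step two: compactness of two radial moments.} Fix $\eta\in C_c^\infty((\frac12,2);[0,1])$ equal to $1$ near $1$, and let $\psi(r)=\int_1^r\eta$. For $j=1,2$ define
\[
u_n^{(j)}(\omega)\coloneqq\e^{-j}\int_0^\infty(\psi^j)'(r)\,h(r\omega)\dd r\qquad(\omega\in\Sp).
\]
The weight $(\psi^j)'$ is supported in $(\frac12,2)$ and bounded by $2|r-1|^{j-1}$, so $u_n^{(j)}$ is bounded in $L^1(\Sp)$. Given a smooth tangent field $\varphi$ on $\Sp$ with $|\varphi|\le1$, put $Z(r\omega)=r^{-1}(\psi^j)'(r)\varphi(\omega)$. Then $Z\cdot x=0$ and $\dive Z=r^{-2}(\psi^j)'\dive_\Sp\varphi$. Therefore
\[
\int_\Sp u_n^{(j)}\dive_\Sp\varphi=\e^{-j}\int_{\R^3}h\dive Z=\e^{-j}\int_{\partial^*E}Z\cdot(\nu-x)\le C\e^{-j}\int_{\partial^*E\cap B_2}|\nu-x|^j\le C
\]
by \eqref{eq:excess} and, when $j=1$, the Cauchy--Schwarz inequality and $\Pe(E)\le C$. Both sequences are thus bounded in $BV(\Sp)$. Along a subsequence, $u_n^{(1)}\to u$ and $u_n^{(2)}\to U$ in $L^1(\Sp)$.

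\emph{Step three: $U=u^2$, and proof of} (a) \emph{and} (b). We use the slicing theorem for $BV$ functions \cite[Section~3.11]{AFP} in polar coordinates. It states that, for almost every $\omega$, the function $r\mapsto\chi_E(r\omega)$ agrees almost everywhere on $(\frac12,2)$ with a step function, which can jump upwards only where $r\omega\in\partial^*E$ and $\nu\cdot\omega<0$.

At such points the integrand in \eqref{eq:excess} exceeds $1$. They therefore form a set of area at most $C\e^2$, whose radial projection onto $\Sp$ also has area at most $C\e^2$. For almost every $\omega$ outside this projection, the slice is an interval $(\frac12,\rho)$ with $\rho\in[\frac12,2]$, and then $u_n^{(j)}(\omega)=(\psi(\rho)/\e)^j$. So $u_n^{(2)}=(u_n^{(1)})^2$ outside a set of vanishing measure. Passing to the limit in measure gives $U=u^2$. In particular $u\in L^2(\Sp)$.

Now
\[
\int_\Sp fu_n^{(1)}=\frac1\e\int_{\R^3}f\Big(\frac x{|x|}\Big)\frac{\eta}{r^2}\,h,\qquad
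\frac12\int_\Sp u_n^{(2)}=\frac1{\e^2}\int_{\R^3}\frac{\psi\eta}{r^2}\,h .
\]
As $d\to0$ we have $f(x)-f(x/|x|)\eta/r^2=o(1)$ and $W-W'(1)\psi\eta/r^2=o(d)$. Hence \eqref{eq:negligible} yields (a) and (b).

\emph{Step four: proof of} (c). Let $\varphi$ be any smooth tangent field on $\Sp$. For small $\e$ the field
\[
Z(r\omega)\coloneqq\eta(r)\Big(\sqrt{1-\e^2|\varphi(\omega)|^2}\;\omega+\e\varphi(\omega)\Big)
\]
satisfies $|Z|\le1$ and
\[
\dive Z=2+W(r)+\e\,\frac\eta r\dive_\Sp\varphi+O(\e^2),\qquad W\coloneqq\eta'+\frac{2\eta}r-2 .
\]
Here $W(1)=0$ and $W'(1)=-2$. Since $\Pe(E)\ge\int_E\dive Z=\int_\Sp Z\cdot\omega+\int h\dive Z$, we get
\[
\Pe(E)-\Pe(B)\ge-\frac{\e^2}2\int_\Sp|\varphi|^2+\int_{\R^3}Wh+\e\int_{\R^3}h\,\frac\eta r\dive_\Sp\varphi-O(\e^3).
\]
By (a) and (b),
\[
\liminf\frac{\Pe(E)-\Pe(B)}{\e^2}\ge\int_\Sp\Big(u\dive_\Sp\varphi-\frac12|\varphi|^2\Big)-\int_\Sp u^2 .
\]
The left-hand side is finite by \eqref{eq:hyp}. Taking the supremum over $\varphi$ shows that $u\in H^1(\Sp)$ and proves (c).
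\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localbeta}]
If the statement fails, there are sets $E_n$, none of them a translate of $B$, with $|E_n|=|B|$, $|E_n\triangle B|\to0$ and $\ene(E_n)\le\ene(B)$. Let $h_n=\chi_{E_n}-\chi_B$. Since $v$ is bounded and strictly decreasing with $v'(1)<0$, we have $Vh_n\le0$ and $|V|\ge cd$ for some $c>0$. Define $\e_n>0$ by
\[
\e_n^2\coloneqq\int_Bv-\int_{E_n}v=-\int_{\R^3}Vh_n\ge c\int_{\R^3}d\,|h_n| ,
\]
so that $\e_n\to0$.

The function $z\mapsto\int_{E_n+z}v$ is positive, $C^1$ and vanishes at infinity. Replace $E_n$ by a translate that maximizes it. This does not increase $\e_n$, which stays positive, and it gives $\int h_n\nabla v=\int_{E_n}\nabla v=0$. By \eqref{eq:expand},
\begin{equation}\label{eq:contra}
\Pe(E_n)-\Pe(B)-2\beta\e_n^2+\beta I(h_n)\le0 .
\end{equation}
As $I(h_n)\ge0$, the hypotheses \eqref{eq:hyp} hold. Let $u$ be given by Proposition~\ref{prop:blowup}.

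Statement (a), with $f=1$ and $f=\partial_iv$, shows that $u$ has no component of degree $0$ or $1$. Statement (b), with $W=V$, gives $\kappa_1\int_\Sp u^2=2$, so $u\ne0$. By (a) with $f=e^{-ik\cdot x}$, the Fourier transforms of $h_n/\e_n$ converge pointwise to that of $u\,\Htwo|_\Sp$. Hence \eqref{eq:fourier} and Fatou's lemma give $\liminf\e_n^{-2}I(h_n)\ge I(u)$. Dividing \eqref{eq:contra} by $\e_n^2$ and using (c), we find
\[
0\ge\frac12\int_\Sp\big(|\nabla u|^2-2u^2\big)-\beta\kappa_1\int_\Sp u^2+\beta I(u)=\frac12\calQ(u).
\]
But $\calQ(u)>0$ by \eqref{eq:Q} and Proposition~\ref{prop:modes}, a contradiction.
\end{proof}

\section{Minimality of small balls}

It remains to prove Theorem~\ref{thm:global}. By \eqref{eq:scale} it follows from the next statement, with $m_0=\beta_0|B|$.

\begin{theorem}
There is $\beta_0>0$ such that $\ene(E)>\ene(B)$ whenever $\alpha\ge0$, $0<\beta<\beta_0$, $|E|=|B|$ and $E$ is not a translate of $B$.
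\end{theorem}

\begin{proof}
For $\beta\le1$ the kernel
\[
Y_0(r)-\beta Y_\alpha(r)=\frac{1-\beta}r+\beta\int_0^\alpha e^{-sr}\dd s
\]
is nonnegative and nonincreasing. By the Riesz rearrangement inequality \cite[Theorem~3.7]{LL}, balls maximize the self-interaction of such a kernel at fixed volume. Thus, for $|E|=|B|$,
\begin{equation}\label{eq:riesz}
\ene(E)-\ene(B)\ge\calE_{0,1}(E)-\calE_{0,1}(B).
\end{equation}

Suppose that the theorem fails along $\beta_n\to0$, with screening rates $\alpha_n$ and sets $E_n$. Then $\Pe(E_n)\le\Pe(B)+\beta_n\calN_0(B)$. Apply Lemma~\ref{lem:split} and put $t=|E|/|B|>0$. The isoperimetric inequality gives
\[
\Pe(B)\ge\Pe(E)+(1-t)^{2/3}\Pe(B)\ge\big(t^{2/3}+(1-t)^{2/3}\big)\Pe(B).
\]
So $t=1$ and $E$ is a ball. After translations, $E_n\to B$ in $L^1$. By \eqref{eq:riesz} we have $\calE_{0,1}(E_n)\le\calE_{0,1}(B)$ for large $n$. This contradicts Theorem~\ref{thm:localbeta}, because $1<15/(4\pi)=\beta_*(0)$.
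\end{proof}

\begin{remark}[The best value of $m_0$]
As in \cite{BDT}, the proofs above do not give values for $m_0$ or $\e_*$. The best $m_0$ can be found by invoking the theorem of Chodosh and Gianocca \cite{CG}. In our normalization it says that balls are the only minimizers of $\calF_0$ for $m\le\overline m$, and that there is no minimizer for $m>\overline m$. The argument for \eqref{eq:riesz} gives $\enf(E)-\enf(B[m])\ge\calF_0(E)-\calF_0(B[m])$ whenever $|E|=m$. Hence Theorem~\ref{thm:global} holds with $m_0=\overline m$, and no larger constant works for all $\alpha\ge0$.
\end{remark}

\end{document}
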